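\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Existence, nonexistence and speed asymptotics of bistable traveling waves for time periodic Lotka-Volterra competition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Liang proved that a time periodic Lotka-Volterra system with strong competition has a bistable traveling wave when the period is small or large, and asked whether it has one for every period. We show that the answer is negative, even if both semi-trivial states are linearly stable for all periods. The set of periods without a wave is then compact, and it can approximate any prescribed compact set. We also give a necessary and sufficient condition for existence at a given period, and explicit ranges of small and large periods for which a wave exists. The large-period result needs a weaker hypothesis than strong competition, and it covers all periods when the carrying capacities are constant. Finally, we expand the wave speed to arbitrary order in both limits and show that the known convergence rates are optimal.
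\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
This paper concerns fronts between two species competing in a seasonal habitat. Their densities obey
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t u_1=d_1(t/T)\,\partial_{xx}u_1+u_1\big(r_1(t/T)-a_1(t/T)u_1-k_1(t/T)u_2\big),\vspace{4pt}\\
\partial_t u_2=d_2(t/T)\,\partial_{xx}u_2+u_2\big(r_2(t/T)-a_2(t/T)u_2-k_2(t/T)u_1\big),
\end{array}\right.\qquad (t,x)\in\R^2,
\end{equation}
where $T>0$ and $d_i,r_i,a_i,k_i\in C^2(\R)$ are positive and $1$-periodic. We abbreviate \eqref{eq:main} as $\partial_tu=D\partial_{xx}u+f(u)$, usually omitting the argument $s=t/T$. The mean of a periodic function $h$ is written $\bar h$ or $\av{h}$, and a dot stands for $d/dt$.

A \emph{periodic state} is a nonnegative $T$-periodic solution of the kinetic system $\dot u=f(u)$. The periodic states are $(0,0)$, the semi-trivial states
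$$E_1(t)=(p_{1,T}(t),0),\qquad E_2(t)=(0,p_{2,T}(t)),$$
and the \emph{coexistence states}, whose components are both positive. Here $p_{i,T}$ is the positive periodic solution of $\dot p=p(r_i-a_ip)$. The states $E_1$ and $E_2$ are both linearly stable exactly when
\begin{itemize}
\item[{\bf (S)}] $\av{r_1-k_1p_{2,T}}<0$ and $\av{r_2-k_2p_{1,T}}<0$.
\end{itemize}
We use the competitive order: $u\preceq v$ means $u_1\le v_1$ and $u_2\ge v_2$, and $u\prec v$ means that both inequalities are strict.

Given periodic states $q,q'$, a \emph{$(q,q')$-wave} with speed $c$ is a bounded nonnegative classical solution $\Phi(x-ct,t)$ of \eqref{eq:main} such that $\Phi$ is $T$-periodic in its second variable, $\Phi(-\infty,\cdot)=q$ and $\Phi(+\infty,\cdot)=q'$ uniformly. It is \emph{monotone} if $\partial_\xi\Phi\preceq0$. An $(E_1,E_2)$-wave is called a \emph{bistable wave}. If (S) holds and a monotone bistable wave exists, then it is the only bistable wave up to translation (\cite[Proposition 2.2]{DL}, after \cite{BW}). Its speed is denoted by $c_T$.

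For constant coefficients satisfying $r_1a_2<k_1r_2$ and $r_2a_1<k_2r_1$, the bistable wave exists, is unique up to translation, and has $\partial_\xi\Phi\prec0$; see \cite{Ga,Ka}. For periodic coefficients, set
\begin{equation}\label{def-P}
P_1=\bar r_1k_2-\bar r_2a_1,\qquad P_2=\bar r_2k_1-\bar r_1a_2,
\end{equation}
\begin{equation}\label{def-mu}
p_i=r_i/a_i,\qquad \mu_1=r_1-k_1p_2,\qquad \mu_2=r_2-k_2p_1 .
\end{equation}
Bao and Wang \cite{BW} constructed bistable waves when $P_1$ and $P_2$ are everywhere positive, under a further assumption that was removed in \cite{YMO}. The work closest to ours is that of Ding and Liang \cite{DL}. They considered the conditions
\begin{itemize}
\item[{\bf (A1)}] $\bar P_1>0$ and $\bar P_2>0$;
\item[{\bf (A2)}] $\mu_1(s)<0$ and $\mu_2(s)<0$ for all $s$.
\end{itemize}
These express strong competition for the averaged system and for each frozen system, respectively. Let $c_0$ and $c(s)$ be the wave speeds of those systems, and let $c^*=\int_0^1c(s)\,ds$. Theorems 1.1 and 1.2 of \cite{DL} give a bistable wave for small $T$ under (A1) and for large $T$ under (A2), with
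\begin{equation}\label{DL-rates}
c_T=c_0+O(T)\ \hbox{ as } T\to0^+,\qquad c_T=c^*+O(1/T)\ \hbox{ as } T\to+\infty.
\end{equation}
Ding and Liang ask whether (A1) and (A2) together yield a bistable wave for every $T>0$.

Theorem \ref{th-non} below answers this question. Theorems \ref{th-crit} and \ref{th-range} strengthen the existence statements of \cite{BW,DL,YMO}, and Theorem \ref{th-exp} replaces \eqref{DL-rates} by asymptotic expansions.

\subsection{Existence of periodic traveling waves}
We first identify the only obstruction to existence.

\begin{defi}
A \emph{splitting} consists of a monotone $(q^-,E_2)$-wave with speed $c^-$ and a monotone $(E_1,q^+)$-wave with speed $c^+$, where $q^-\preceq q^+$ are coexistence states and $c^+\le c^-$.
\end{defi}

\begin{theo}\label{th-crit}
Let {\rm (S)} hold at the period $T$.
\begin{itemize}
\item[{\rm (i)}] A bistable wave exists if and only if there is no splitting. In that case a monotone bistable wave exists.
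\item[{\rm (ii)}] In a splitting, $q^-$ and $q^+$ are not both linearly unstable.
\item[{\rm (iii)}] If a bistable wave exists at $T$, then one exists at all nearby periods.
\end{itemize}
\end{theo}

This is a counterpart for \eqref{eq:main} of the alternative between a single front and a stack of fronts. That alternative goes back to Fife and McLeod \cite{FM}; see \cite{VVV} for autonomous monotone systems and \cite{DM} for time periodic scalar equations. Our construction uses the dilation device of Fang and Zhao \cite{FZ}. Parts (i) and (ii) recover \cite[Proposition 2.1]{DL}.

The next theorem gives conditions that can be read off from the coefficients. For large periods we replace (A2) by
\begin{itemize}
\item[{\bf (A3)}] $\bar\mu_1<0$, $\bar\mu_2<0$, and $\mu_1(s)+\mu_2(s)<0$ for all $s$.
\end{itemize}
This is strictly weaker than (A2): it allows seasons in which the frozen system is monostable in favor of either species. We write $P^\pm=\max\{\pm P,0\}$ and $\omega=\max_{i,s}|p_i'(s)|/(r_i(s)p_i(s))$.

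\begin{theo}\label{th-range}
In each of the following cases, {\rm (S)} holds and \eqref{eq:main} has a monotone bistable wave.
\begin{itemize}
\item[{\rm (i)}] {\rm (A1)} holds and
$$0<T<T_*:=\min_{i=1,2}\frac1{2\bar r_i}\log\frac{\av{P_i^+}}{\av{P_i^-}}\in(0,+\infty].$$
\item[{\rm (ii)}] {\rm (S)} holds at $T$ and
\begin{equation}\label{sum-cond}
\Delta:=(k_2-a_1)p_{1,T}+(k_1-a_2)p_{2,T}\ge0\quad\hbox{for all }t.
\end{equation}
\item[{\rm (iii)}] {\rm (A3)} holds and
$$T>T^*:=\omega\max\left\{\max_{s}\frac{|k_2-a_1|p_1+|k_1-a_2|p_2}{|\mu_1+\mu_2|},\ \frac{\av{k_1p_2}}{|\bar\mu_1|},\ \frac{\av{k_2p_1}}{|\bar\mu_2|}\right\}.$$
\end{itemize}
In particular, if the carrying capacities $r_1/a_1$ and $r_2/a_2$ are constant, then {\rm (A3)}, and hence {\rm (A2)}, gives a bistable wave for every $T>0$.
\end{theo}

Under the condition of Bao and Wang one has $T_*=+\infty$. Thus (i) contains both their existence theorem and the small-period existence theorem of \cite{DL}. Part (iii) contains the large-period existence theorem of \cite{DL}.

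The averaging argument for (i) is in the spirit of the classical uniqueness criteria for coexistence states, such as \cite{AL}. For (ii) we show that coexistence states lie below the segment joining $E_1$ and $E_2$, and that this forces instability. In the autonomous case the position relative to this segment is tied to the convexity of the carrying simplex \cite{ZZ}.

\subsection{Nonexistence for intermediate periods}
Let $\mathcal N$ be the set of $T>0$ for which \eqref{eq:main} has no bistable wave. If (A1) and (A2) hold and (S) holds for all $T$, then $\mathcal N$ is a compact subset of $(0,+\infty)$, by Theorems \ref{th-crit} (iii) and \ref{th-range}. Up to an arbitrarily small error, this is the only restriction on $\mathcal N$.

\begin{theo}\label{th-non}
Let the diffusion rates $d_1,d_2$ be given. Let $\mathcal K\subset\mathcal O\subset(0,+\infty)$, with $\mathcal K$ compact and $\mathcal O$ open. There are positive $1$-periodic trigonometric polynomials $r_i,a_i,k_i$ such that {\rm (A1)} and {\rm (A2)} hold, {\rm (S)} holds for every $T>0$, and
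$$\mathcal K\subset\mathcal N\subset\mathcal O .$$
They can be taken uniformly as close to $1$ as we wish.
\end{theo}

So the question of \cite{DL} has a negative answer, already for $d_1=d_2=1$. The wave can disappear and reappear any finite number of times as $T$ grows. The last sentence of the theorem also shows that $0$ cannot be replaced by a negative constant in \eqref{sum-cond}.

It is well known that fluctuations can create coexistence states or change the stability of semi-trivial ones; see \cite{dMS,EL} and, for random switching, \cite{BL,MP}. In Theorem \ref{th-non} the semi-trivial states never lose stability, and the wave is destroyed by a splitting. A realization theorem of a different kind, for scalar fronts in spatially periodic media, appears in \cite{DLX}.

The pointwise inequality in (A3) cannot be omitted either.

\begin{prop}\label{prop-large}
There are smooth coefficients with $r_i=a_i=1$, $d_1=d_2$ and $\bar\mu_1,\bar\mu_2<0$, so that {\rm (S)} holds for every $T$, such that $\mathcal N$ contains all large periods.
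\end{prop}

\subsection{Sharp asymptotics of wave speeds}
Let $(\phi,c)$ be the bistable wave of a system with constant coefficients and strong competition, and let $L=D\partial_{\xi\xi}+c\partial_\xi+f_u(\phi)$. By Lemma \ref{lem-L}, the adjoint equation $L^*\psi=0$ has a unique bounded solution with $\int_\R\psi\cdot\phi'=1$. We write $\phi(\xi),\psi(\xi)$ for the averaged system. For the system frozen at $s$ we write $\phi(\xi;s),\psi(\xi;s)$, normalized by $\phi_1(0;s)=p_1(s)/2$.

\begin{theo}\label{th-exp}
\begin{itemize}
\item[{\rm (i)}] Let {\rm (A1)} hold. There are constants $c_1,c_2,\dots$ such that, for every $n\geq1$,
$$c_T=c_0+c_1T+\dots+c_nT^n+O(T^{n+1})\quad\hbox{as }T\to0^+.$$
If $w(\xi,s)$ is the zero-mean primitive in $s$ of $D(s)\phi''+c_0\phi'+f(s,\phi)$, then
\begin{equation}\label{c1}
c_1=-\int_0^1\!\!\int_\R\psi\cdot\big(D(s)\partial_{\xi\xi}w+f_u(s,\phi)w\big)\,d\xi\,ds .
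\end{equation}
\item[{\rm (ii)}] Let {\rm (A2)} hold, and let the coefficients be of class $C^{n+1}$ with $n\ge1$. There are constants $c_1^*,\dots,c_n^*$ such that
$$c_T=c^*+c_1^*T^{-1}+\dots+c_n^*T^{-n}+O(T^{-n-1})\quad\hbox{as }T\to+\infty,$$
and
\begin{equation}\label{c1*}
c_1^*=\int_0^1\!\!\int_\R\psi(\xi;s)\cdot\partial_s\phi(\xi;s)\,d\xi\,ds .
\end{equation}
\item[{\rm (iii)}] Each of $c_1$ and $c_1^*$ is nonzero for some smooth coefficients satisfying {\rm (A1)} and {\rm (A2)}. Hence both rates in \eqref{DL-rates} are optimal.
\end{itemize}
\end{theo}

Both \eqref{c1} and \eqref{c1*} change sign when the seasons are run backwards. So for coefficients that are even in $s$, the errors in \eqref{DL-rates} improve to $O(T^2)$ and $O(T^{-2})$.

As in \cite{D,DL}, the proof perturbs homogeneous waves into sub- and super-solutions of Fife--McLeod type. First-order speed corrections for scalar equations in spatially periodic media were obtained in \cite{DX,DLX}. We do not determine the limit of $c_T$ as $T\to+\infty$ when (A3) holds but (A2) fails.

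\vskip 10pt
{\bf Outline of this paper.} Section 2 contains comparison tools and facts on the kinetic system. Theorems \ref{th-crit} and \ref{th-range} are proved in Sections 3 and 4. The counterexamples are constructed in Section 5, and the speed expansions are derived in Section 6.

\section{Preliminaries}
\subsection{Comparison principle}
Put $\jj=(1,-1)$ and $\mathcal R[v]=\partial_tv-D\partial_{xx}v-f(v)$. A function $v$ is a sub-solution if $\mathcal R[v]\preceq0$ and a super-solution if $\mathcal R[v]\succeq0$. It is strict if the inequality holds with $\prec$ or $\succ$. We allow $v$ to have negative components. For $\{i,j\}=\{1,2\}$,
\begin{equation}\label{diff-f}
f_i(u)-f_i(v)=\big(r_i-a_i(u_i+v_i)-k_iv_j\big)(u_i-v_i)-k_iu_i(u_j-v_j).
\end{equation}
Hence, if $u$ is a bounded nonnegative solution and $v$ is a bounded sub-solution, then $(u_1-v_1,v_2-u_2)$ is a super-solution of a cooperative linear system. So the relation $v\preceq u$ is preserved in time, and the strong maximum principle applies to each component. The same holds for super-solutions.

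Comparison with the logistic equations shows that every wave satisfies $E_2\preceq\Phi\preceq E_1$, and that coexistence states satisfy $E_2\prec q\prec E_1$. The words ``by symmetry'' refer to exchanging the species and replacing $x$ by $-x$.

\begin{lem}\label{lem-speed}
Let $c$ be the speed of a bistable wave. Let $\sigma>0$, and let $x_n/(nT)\to\gamma$.
\begin{itemize}
\item[{\rm (i)}] Let $v$ be a bounded sub-solution for $t>0$ with $v(0,\cdot)\preceq E_1(0)-\sigma\jj$, with $v(0,x)\preceq E_2(0)$ for large $x$, and with $v_1(nT,x_n)\ge\sigma$ for all $n$. Then $c\ge\gamma$.
\item[{\rm (ii)}] Let $v$ be a bounded super-solution for $t>0$ with $v(0,\cdot)\succeq E_2(0)+\sigma\jj$, with $v(0,x)\succeq E_1(0)$ for large $-x$, and with $v_2(nT,x_n)\ge\sigma$ for all $n$. Then $c\le\gamma$.
\end{itemize}
\end{lem}
\begin{proof}
In (i) we have $v(0,\cdot)\preceq\Phi(\cdot-h,0)$ for large $h$. Therefore $\Phi_1(x_n-cnT-h,0)\ge\sigma$, and $x_n-cnT$ is bounded above. Part (ii) follows by symmetry.
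\end{proof}

\subsection{The kinetic system}
We shall use the following elementary fact. If $\zeta>0$ is $T$-periodic and $\dot\zeta\ge-b\zeta$ with $b\ge0$ periodic, then
\begin{equation}\label{osc}
\max\zeta\le \me^{T\bar b}\min\zeta .
\end{equation}

\begin{lem}\label{lem-log}
For all $T>0$ and $s\in\R$,
$$\av{a_ip_{i,T}}=\bar r_i,\qquad \max p_{i,T}\le\me^{T\bar r_i}\min p_{i,T},\qquad |p_{i,T}(Ts)-p_i(s)|\le\frac{\omega}{T}\,p_i(s).$$
\end{lem}
\begin{proof}
The first two statements follow from $\dot p_{i,T}/p_{i,T}=r_i-a_ip_{i,T}$ and \eqref{osc}. The ratio $w(s)=p_{i,T}(Ts)/p_i(s)$ satisfies $w'/w=Tr_i(1-w)-p_i'/p_i$. So $|1-w|\le\omega/T$ at its extrema.
\end{proof}

Let $q$ be a coexistence state. Writing perturbations as $(q_1\eta_1,-q_2\eta_2)$ turns the linearized kinetic system into
$$\dot\eta=B\eta,\qquad B=\begin{pmatrix}-a_1q_1&k_1q_2\\ k_2q_1&-a_2q_2\end{pmatrix}.$$
By the Perron--Frobenius theorem, there are a unique real number $\lambda(q)$ and a $T$-periodic $\eta$ with positive components, unique up to a factor, such that
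\begin{equation}\label{floquet}
\dot\eta+\lambda(q)\eta=B\eta .
\end{equation}
The state $q$ is \emph{linearly unstable} if $\lambda(q)>0$. This is the case if some periodic $\zeta$ with positive components makes both components of $B\zeta-\dot\zeta$ positive.

\section{Proof of Theorem \ref{th-crit}}
Fix $T$ satisfying (S). The matrix $f_u(E_i)$ is triangular, and its diagonal entries have negative means. Solving for one component after the other, we find $T$-periodic functions $H_i\succ0$, continuous in $T$, with
$$\dot H_i-f_u(E_i)H_i=\jj,\qquad i=1,2.$$
Fix $\delta>0$ so small that $E_2+2\delta H_2\prec E_1-2\delta H_1$ and that, for $0<\sigma\le2\delta$, the function $E_2+\sigma H_2$ is a strict super-solution and $E_1-\sigma H_1$ is a strict sub-solution. Decreasing $\sigma$ until a first contact gives, for periodic states $q$,
\begin{equation}\label{isolated}
q(0)\preceq(E_2+2\delta H_2)(0)\ \Rightarrow\ q=E_2,\qquad q(0)\succeq(E_1-2\delta H_1)(0)\ \Rightarrow\ q=E_1 .
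\end{equation}

\subsection{Speeds of partial waves}
\begin{lem}\label{lem-sign}
Let $q$ be $(0,0)$ or a linearly unstable coexistence state. Then every monotone $(E_1,q)$-wave has positive speed, and every monotone $(q,E_2)$-wave has negative speed.
\end{lem}
\begin{proof}
By symmetry it suffices to treat an $(E_1,q)$-wave $\Phi$. Suppose that its speed $c$ is nonpositive.

If $q$ is a coexistence state, put $w=(\Phi_1/q_1-1,\,1-\Phi_2/q_2)$. Its components are nonincreasing in $\xi$, and they are positive by the strong maximum principle. Since $c\,\partial_\xi w\ge0$, we have, componentwise,
$$\partial_tw\ge D\partial_{\xi\xi}w+\tilde B(\xi,t)w ,$$
where $\tilde B$ has nonnegative off-diagonal entries and tends to $B$ uniformly as $\xi\to+\infty$. Take $\lambda=\lambda(q)>0$ and $\eta$ from \eqref{floquet}. For large $R$ and $\ell$, the function
$$\sigma\me^{\lambda t/2}\eta(t)\sin\big(\pi(\xi-R)/\ell\big)$$
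satisfies the reverse inequality on $[R,R+\ell]$. For small $\sigma>0$ it lies below $w$ at $t=0$, hence for all $t>0$. This contradicts the boundedness of $w$.

If $q=(0,0)$, then $\Phi_2\equiv0$. The same argument applies to the scalar function $\Phi_1$, with $\lambda=\bar r_1$.
\end{proof}

\begin{lem}\label{lem-excl}
Let $\Phi$ be a bistable wave with speed $c$, and let $q$ be a coexistence state. Then every monotone $(q,E_2)$-wave has speed less than $c$, and every monotone $(E_1,q)$-wave has speed greater than $c$.
\end{lem}
\begin{proof}
By symmetry we consider only a monotone $(q,E_2)$-wave $\Psi$. Suppose that its speed is at least $c$. By monotonicity, $\Psi(x-ct,t)$ is then a sub-solution. Choose $\delta'>0$ small, and then $R$ such that $\Psi\preceq E_2+\delta'H_2$ for $\xi\ge R$. In that region, for $0<\sigma\le\delta'$,
$$\mathcal R[\Psi-\sigma H_2]\preceq-\sigma\jj+O(\sigma\delta')\prec0 .$$

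Write $\Phi^h=\Phi(\cdot-h,\cdot)$. We claim that if $\Phi^h\succeq\Psi$ for $\xi\le R$, then $\Phi^h\succeq\Psi$ everywhere. Let $\sigma\ge0$ be the least number with $\Phi^h\succeq\Psi-\sigma H_2$. Then $\sigma\le\delta'$, because $\Phi^h\succeq E_2$. If $\sigma>0$, equality holds in one component at some point with $\xi>R$, since both waves tend to $E_2$. By \eqref{diff-f}, a strict sub-solution cannot touch a solution in this way. The claim follows.

Since $\Psi\preceq q\prec E_1$, the claim gives $\Phi^h\succeq\Psi$ for large $h$. Let $h_*$ be the least such $h$, which is finite because $\Phi(+\infty,\cdot)=E_2$. The strong maximum principle gives $\Phi^{h_*}\succ\Psi$. The gap is bounded away from zero for $\xi\le R$, because $E_1\succ q$. By the claim, $h_*$ can be decreased, which is a contradiction.
\end{proof}

\subsection{Construction of a wave or a splitting}
\begin{proof}[Proof of Theorem {\rm\ref{th-crit}}]
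In this proof $E_i$ and $H_i$ are evaluated at $t=0$. Let $Q$ be the time-$T$ map of \eqref{eq:main}, acting on functions with values between $E_2$ and $E_1$. Define
$$\overline\phi(x)=\begin{cases}E_1,&x\le0,\\ E_2+\delta H_2,&x>0,\end{cases}\qquad
\underline\phi(x)=\begin{cases}E_1-\delta H_1,&x\le0,\\ E_2,&x>0.\end{cases}$$
We have $Q[\overline\phi](+\infty)\prec E_2+\delta H_2$ and $Q[\underline\phi](-\infty)\succ E_1-\delta H_1$. So there is $C>0$ with
$$Q[\overline\phi](\cdot+C)\preceq\overline\phi,\qquad Q[\underline\phi](\cdot-C)\succeq\underline\phi .$$

For $1<\kappa<2$, put $Q_\kappa[\phi](x)=Q[\phi](\kappa x)$ and $\ell=C/(\kappa-1)$. The step functions are invariant under dilation and $\ell+C=\kappa\ell$. Hence $Q_\kappa$ decreases $\overline\phi(\cdot-\ell)$ and increases $\underline\phi(\cdot+\ell)$. Monotone iteration yields a fixed point $\phi_\kappa$ of $Q_\kappa$ between these two functions, nonincreasing in $x$ for the order $\preceq$. By parabolic estimates the $\phi_\kappa$ are uniformly Lipschitz. Set
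$$x_\kappa^-=\min\{x:\phi_\kappa(x)\preceq E_2+2\delta H_2\},\qquad x_\kappa^+=\max\{x:\phi_\kappa(x)\succeq E_1-2\delta H_1\}.$$
Then $-\ell\le x_\kappa^+<x_\kappa^-\le\ell$.

Along a sequence $\kappa\to1$, we have $(\kappa-1)x^\pm_\kappa\to c^\pm T$ and $\phi_\kappa(\cdot+x_\kappa^\pm)\to\phi^\pm$ locally uniformly. Passing to the limit in the fixed point equation gives
\begin{equation}\label{pair1}
\phi^\pm=Q[\phi^\pm](\cdot+c^\pm T),\qquad -C\le c^+T\le c^-T\le C .
\end{equation}
Moreover,
\begin{equation}\label{pair2}
\phi^-(0)\preceq E_2+2\delta H_2,\qquad \phi^+(0)\succeq E_1-2\delta H_1,\quad\hbox{each with equality in one component.}
\end{equation}
By \eqref{pair1}, the solutions with initial data $\phi^\pm$ are monotone waves with speeds $c^\pm$. By \eqref{isolated} and \eqref{pair2}, they are a $(q^-,E_2)$-wave and an $(E_1,q^+)$-wave, for periodic states $q^-\ne E_2$ and $q^+\ne E_1$.

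If $x^-_\kappa-x^+_\kappa$ is bounded along a subsequence, then $\phi^-$ and $\phi^+$ are translates of each other, and we have a monotone bistable wave. Otherwise
\begin{equation}\label{pair3}
\phi^-(x)\preceq\phi^+(y)\quad\hbox{for all }x,y\in\R .
\end{equation}
Then $q^-\preceq q^+$, so neither state is semi-trivial. If one of them is $(0,0)$, the ordering forces both to be $(0,0)$. Lemma \ref{lem-sign} then gives $c^-<0<c^+$, contrary to \eqref{pair1}. Thus \eqref{pair1}--\eqref{pair3} produce a splitting.

By Lemma \ref{lem-excl}, a splitting and a bistable wave cannot both exist. This proves (i). Part (ii) follows from Lemma \ref{lem-sign}.

For (iii), suppose that $T_n\to T$ and that there is no bistable wave at $T_n$. For large $n$, condition (S) holds at $T_n$, and the same $\delta$ and $C$ can be used. We obtain uniformly Lipschitz monotone pairs satisfying \eqref{pair1}--\eqref{pair3} at $T_n$. These three properties pass to the limit along a subsequence. Hence there is a splitting at $T$, and no bistable wave.
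\end{proof}

\section{Proof of Theorem \ref{th-range}}
By Theorem \ref{th-crit}, it suffices to check (S) and to show that every coexistence state $q$ is linearly unstable.

\begin{proof}[Proof of {\rm (i)}]
If $T<T_*$, then every positive periodic $\zeta$ with $\max\zeta\le\me^{2T\bar r_i}\min\zeta$ satisfies
\begin{equation}\label{Ppos}
\av{P_i\zeta}\ge\left(\av{P_i^+}-\me^{2T\bar r_i}\av{P_i^-}\right)\min\zeta>0 .
\end{equation}
By Lemma \ref{lem-log}, this applies to $\zeta=p_{i,T}$. Since
$$\av{P_1p_{1,T}}=\bar r_1\av{k_2p_{1,T}-r_2},\qquad \av{P_2p_{2,T}}=\bar r_2\av{k_1p_{2,T}-r_1},$$
condition (S) follows.

Suppose that $\lambda=\lambda(q)\le0$, and put $\zeta_i=q_i\eta_i$ with $\eta$ as in \eqref{floquet}. Then
$$\dot\zeta_1/\zeta_1=r_1-2a_1q_1-k_1q_2+k_1q_2\eta_2/\eta_1-\lambda\ge-2(a_1q_1+k_1q_2).$$
The equation of $q_1$ gives $\av{a_1q_1+k_1q_2}=\bar r_1$. So \eqref{osc} shows that \eqref{Ppos} applies to $\zeta_1$, and likewise to $\zeta_2$. Multiply the two components of \eqref{floquet} by $\bar r_2$ and $\bar r_1$, add them, and take the mean. This gives
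$$\lambda\av{\bar r_2\eta_1+\bar r_1\eta_2}=\av{P_1\zeta_1}+\av{P_2\zeta_2}>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Put $w_i=q_i/p_{i,T}$, $\alpha_i=a_ip_{i,T}$, $\beta_1=k_1p_{2,T}$ and $\beta_2=k_2p_{1,T}$. Then $\Delta=\beta_1+\beta_2-\alpha_1-\alpha_2$, and
$$\dot w_1=w_1\big(\alpha_1(1-w_1)-\beta_1w_2\big),\qquad \dot w_2=w_2\big(\alpha_2(1-w_2)-\beta_2w_1\big).$$
The periodic function $S=1-w_1-w_2$ therefore satisfies
$$\dot S=-(\alpha_1w_1+\alpha_2w_2)S+\Delta\,w_1w_2 .$$
Here $\Delta\ge0$ by assumption, and $\bar\Delta>0$ by (S). Hence $S>0$.

Now take $\zeta=(1-w_1,1-w_2)$, which has positive components. We compute
$$(B\zeta-\dot\zeta)_1=-\alpha_1w_1(1-w_1)+\beta_1w_2(1-w_2)+\dot w_1=\beta_1w_2S>0 .$$
In the same way, $(B\zeta-\dot\zeta)_2=\beta_2w_1S>0$. Thus $\lambda(q)>0$.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
Lemma \ref{lem-log} gives
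\begin{equation}\label{Delta-low}
\Delta\ge-(\mu_1+\mu_2)-\frac\omega T\big(|k_2-a_1|p_1+|k_1-a_2|p_2\big).
\end{equation}
It also gives $\av{r_1-k_1p_{2,T}}\le\bar\mu_1+\frac\omega T\av{k_1p_2}$, and the same bound with the indices exchanged. So (ii) applies for $T>T^*$. If the carrying capacities are constant, then $\omega=0$ and $T^*=0$.
\end{proof}

\section{Nonexistence: proofs of Theorem \ref{th-non} and Proposition \ref{prop-large}}
For Theorem \ref{th-non} we perturb a neutral system that has a whole curve of periodic states. The perturbation induces a slow drift along this curve. We choose the coefficients so that the dependence of the drift on $T$ is prescribed.

\subsection{Choice of the coefficients}
We may assume that $\mathcal K\neq\emptyset$. Cover $\mathcal K$ by finitely many open intervals whose closures are compact, disjoint and contained in $\mathcal O$. Let $T_1,\dots,T_{2m}$ be their endpoints. Put $n=m+2$, $\tau=1/T$, $\Lambda=\{\pm7^j:1\le j\le n\}$, and
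$$Y(\tau)=-\prod_{j=1}^{2m}\Big(\tau-\frac1{T_j}\Big),\qquad \Pi(\tau)=\prod_{\alpha\in\Lambda}(1+2\pi i\alpha\tau)>0,\qquad \beta(T)=\frac{\tau Y(\tau)}{\Pi(\tau)} .$$
Then $\beta>0$ on $\mathcal K$ and $\beta<0$ outside $\mathcal O$. Define the real functions
$$g(s)=\sum_{\alpha\in\Lambda}\me^{2\pi i\alpha s},\qquad g_T(s)=\sum_{\alpha\in\Lambda}b_\alpha\me^{2\pi i\alpha s},\qquad\hbox{where } b_\alpha=\frac1{1+2\pi i\alpha\tau}.$$
They satisfy $\tau g_T'+g_T=g$, and $(1+\tau)|g_T|$ is bounded uniformly in $T$.

\begin{lem}\label{lem-moment}
There are real trigonometric polynomials $\sigma_1,\sigma_2,\sigma_3$, independent of $T$, such that for all $T>0$ and $k=1,2,3$,
$$\av{\sigma_k\,g_T^l}=0\quad(0\le l<k),\qquad \tau\av{\sigma_k\,g_T^k}=\beta(T).$$
\end{lem}
\begin{proof}
List $\Lambda$ as $(\alpha_1,\dots,\alpha_{2n})=(7,\dots,7^n,-7,\dots,-7^n)$. For $1\le j\le2n-k+1$, let $M_j=\alpha_j+\dots+\alpha_{j+k-1}$. Since $n\ge3$, the terms of this sum have distinct absolute values. An integer has at most one expansion in base $7$ with digits in $\{-3,\dots,3\}$. So a sum of $l\le k$ elements of $\Lambda$ equals $M_j$ only if $l=k$ and it is a rearrangement of the sum defining $M_j$. Therefore
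$$\av{\me^{-2\pi iM_js}g_T^l}=0\quad(l<k),\qquad \av{\me^{-2\pi iM_js}g_T^k}=k!\,b_{\alpha_j}\cdots b_{\alpha_{j+k-1}} .$$

These $2n-k+1$ products are linearly independent rational functions of $\tau$, because each has a pole that the preceding ones lack. They lie in the space $\{P/\Pi:\deg P\le2n-k\}$, which has dimension $2n-k+1$. Hence they span it. This space contains $Y/\Pi$, as $\deg Y=2n-4$. So a complex combination of the functions $\me^{-2\pi iM_js}$ has the required properties, and so does its real part.
\end{proof}

Let $\delta>0$ be small and $\nu=\sqrt\delta$. Let $\rho$ be the zero-mean trigonometric polynomial with
$$-\rho'=\delta^{-1}\sigma_1+6\delta^{-2}\sigma_2+6\delta^{-3}\sigma_3 .$$
With $a=1+\delta g$, we take
\begin{equation}\label{coeff}
\begin{array}{lll}
r_1=1,& a_1=a,& k_1=1+\eps\nu,\vspace{3pt}\\
r_2=1+\eps\rho,\quad& a_2=1+\eps\rho,\quad& k_2=(1+\eps\nu)(1+\eps\rho)a .
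\end{array}
\end{equation}
We will fix $\delta$ first and then take $\eps>0$ small. The constants $C$, and those in $O(\delta)$ and $O(\sqrt\delta)$, do not depend on $\delta$, $\eps$ or $T$.

For $\eps=0$ the kinetic system is $\dot u=(1-au_1-u_2)u$, which preserves $\theta=u_1/(u_1+u_2)$. It has the periodic solutions
$$U(\theta,t)=N(\theta,t)\,(\theta,1-\theta),\qquad N=\frac1{1+\delta\theta g_T(t/T)},\qquad -1\le\theta\le2 .$$
Those with $0\le\theta\le1$ are all its nonzero periodic states. For every $\eps$, we have $E_1=U(1,\cdot)$ and $E_2=U(0,\cdot)=(0,1)$.

Positive solutions of the kinetic system with coefficients \eqref{coeff} satisfy
\begin{equation}\label{Gamma}
\frac d{dt}\log\frac{u_1}{u_2}=\eps\,\Gamma_\eps(t,u),\qquad \Gamma_\eps=\nu(au_1-u_2)-\rho(1-au_1-u_2)+\eps\nu\rho au_1 .
\end{equation}
Define the averaged drift $F_T(\theta)=\av{\Gamma_0(\cdot,U(\theta,\cdot))}$. Since $1-aU_1-U_2=\dot N/N$, an integration by parts gives
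$$F_T(\theta)=\nu\av{aU_1-U_2}+G_T(\theta),\qquad G_T(\theta):=-\av{\rho\dot N/N}=-\tau\av{\rho'\log(1+\delta\theta g_T)} .$$
In the term containing $\sigma_k$, expand the logarithm to order $k$. The remainder contributes at most $C\tau\delta^{-k}\max|\delta g_T|^{k+1}\le C\delta$, and so does its derivative in $\theta$. Lemma \ref{lem-moment} now yields, in $C^1([-1,2])$ and uniformly in $T>0$,
\begin{equation}\label{FT}
\begin{aligned}
G_T(\theta)&=\beta(T)\,\theta(1-\theta)(1-2\theta)+O(\delta),\\
F_T(\theta)&=(2\theta-1)\big(\nu-\beta(T)\,\theta(1-\theta)\big)+O(\delta).
\end{aligned}
\end{equation}

\begin{lem}
For small $\delta$ and then small $\eps$, the coefficients \eqref{coeff} satisfy {\rm (A1)} and {\rm (A2)}, and {\rm (S)} holds for all $T>0$.
\end{lem}
\begin{proof}
We have $\mu_1=-\eps\nu$ and $\mu_2=-\eps\nu r_2$, which gives (A2). Also $\av{r_1-k_1p_{2,T}}=-\eps\nu$. From $ap_{1,T}=1-\dot p_{1,T}/p_{1,T}$ we get
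$$\av{r_2-k_2p_{1,T}}=-\eps\nu-\eps(1+\eps\nu)G_T(1).$$
By \eqref{FT}, $|G_T(1)|\le C\delta$, which is much smaller than $\nu$. So (S) holds for all $T$.

Next, $G_T(1)=\delta\av{\rho(g-g_T)/(1+\delta g_T)}$ tends to $\delta\av{\rho g}$ as $T\to0$. Hence $|\delta\av{\rho g}|\le C\delta$. Since $\bar r_i=1$, we have $P_1=k_2-a_1$ and $P_2=k_1-a_2$. Therefore
\begin{equation}\label{Pmean}
\bar P_1=(1+\eps\nu)(1+\eps\delta\av{\rho g})-1\ge\eps\nu/2,\qquad \bar P_2=\eps\nu ,
\end{equation}
and (A1) holds.
\end{proof}

\subsection{Existence for periods outside $\mathcal O$}
\begin{lem}\label{lem-out}
For small $\delta$ and then small $\eps$, a bistable wave exists for all $T\notin\mathcal O$.
\end{lem}
\begin{proof}
We have $|P_i|\le C_\delta\eps$, with $C_\delta$ independent of $\eps$. By \eqref{Pmean}, $\av{P_i^+}/\av{P_i^-}\ge1+\nu/(2C_\delta)$. So Theorem \ref{th-range} (i) gives a wave for $T\le T_-$, where $T_->0$ does not depend on $\eps$.

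By \eqref{Delta-low}, after enlarging $C_\delta$, we have $\Delta\ge\eps(\nu-C_\delta/T)$. So Theorem \ref{th-range} (ii) gives a wave for $T\ge T_+$, where $T_+$ does not depend on $\eps$.

It remains to treat the compact set $[T_-,T_+]\setminus\mathcal O$, on which $\beta<0$. By \eqref{FT}, every zero $\theta\in[0,1]$ of $F_T$ then satisfies $|2\theta-1|\le C\sqrt\delta$. For small $\delta$, it follows that
\begin{equation}\label{zero}
0<\theta<1\quad\hbox{and}\quad F_T'(\theta)\ge2\nu-C\delta>0\quad\hbox{at every such zero.}
\end{equation}

Suppose that the lemma fails for such a $\delta$. By Theorem \ref{th-crit}, there are $\eps_j\to0$, periods $T^j\to T$ in this compact set, and coexistence states $q^j$ with $\lambda(q^j)\le0$. In the time variable $s$, a subsequence of $q^j$ converges uniformly to a periodic state of the system with $\eps=0$. The limit is nonzero because $\av{a_1q_1^j+k_1q_2^j}=1$. So it equals $U(\theta,\cdot)$ for some $\theta\in[0,1]$. Taking the mean of \eqref{Gamma} and passing to the limit gives $F_T(\theta)=0$. Thus \eqref{zero} applies.

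At $\eps=0$, the function
$$\eta=(\partial_\theta\log U_1,\,-\partial_\theta\log U_2)=N\Big(\frac1\theta,\frac{1+\delta g_T}{1-\theta}\Big)$$
is a positive periodic solution of $\dot\eta=B\eta$. The principal eigenvalue is simple, so the eigenfunctions $\eta^j$ of $q^j$, suitably normalized, converge to $\eta$. Add the two components of \eqref{floquet} and take the mean. Since $k_2-a_1=\eps\,\partial_{u_1}\Gamma_\eps$ and $k_1-a_2=-\eps\,\partial_{u_2}\Gamma_\eps$, we obtain
$$\frac{\lambda(q^j)}{\eps_j}\av{\eta_1^j+\eta_2^j}=\av{\nabla_u\Gamma_{\eps_j}\cdot(q_1^j\eta_1^j,-q_2^j\eta_2^j)}\longrightarrow\av{\nabla_u\Gamma_0\cdot\partial_\theta U}=F_T'(\theta)>0 .$$
This contradicts $\lambda(q^j)\le0$.
\end{proof}

\subsection{Nonexistence for periods in $\mathcal K$}
\begin{lem}\label{lem-in}
For small $\delta$ and then small $\eps$, there is no bistable wave for any $T\in\mathcal K$.
\end{lem}
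\begin{proof}
\emph{Step 1: a scalar profile.} Let $h(\theta)=\theta^2(1-\theta)^2(1-2\theta)$ and $\beta_0=\min_{\mathcal K}\beta>0$. The function $\Theta_0(y)=\frac1{10}-\frac15\tanh y$ decreases from $\frac3{10}$ to $-\frac1{10}$, and $\Theta_0''>0$ at its zero. Away from a neighborhood of this zero, $h(\Theta_0)$ has a positive lower bound.

Take $\Theta(y)=\Theta_0(\kappa y)$ with $\kappa>0$ small, and then take $\gamma>0$ small. There is then $m_0>0$ such that, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{scalar}
\gamma\Theta'+\big((1-\Theta)\bar d_i+\Theta\bar d_j\big)\Theta''+\beta_0h(\Theta)\ge2m_0\quad\hbox{in }\R .
\end{equation}
None of $\Theta,\gamma,m_0$ depends on $\delta$ or $\eps$.

\emph{Step 2: a solvability condition.} Write the nonlinearity as $f^0+\eps f^1+O(\eps^2)$, where
$$f^0(u)=(1-au_1-u_2)u,\qquad f^1(u)=\big(-\nu u_1u_2,\ u_2(\rho(1-au_1-u_2)-\nu au_1)\big).$$
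Let $A(\theta,t)=f^0_u(U(\theta,t))$. The system $\dot V=AV$ has the periodic solution $\partial_\theta U$, and $\av{\operatorname{tr}A}=-1$. So its Floquet multipliers are $1$ and $\me^{-T}$. The adjoint system has the periodic solution $\chi=N^{-1}(1-\theta,-\theta)$, and
$$\chi\cdot\partial_\theta U=1,\qquad \av{\chi\cdot\jj}=\av{1/N}=1,\qquad \av{\chi\cdot f^1(U)}=\theta(1-\theta)F_T(\theta).$$
Thus $\dot V-AV=J$ has a periodic solution if and only if $\av{\chi\cdot J}=0$. Normalized by $\chi\cdot V=0$ at $t=0$, this solution is unique, linear in $J$, and smooth in $\theta$ and $T$.

\emph{Step 3: a sub-solution.} Let $T\in\mathcal K$. Put $\hat U(y,t)=U(\Theta(y),t)$ and
$$J=\gamma\,\partial_y\hat U+D\partial_{yy}\hat U+f^1(\hat U),\qquad M(y)=\av{\chi(\Theta(y),\cdot)\cdot J(y,\cdot)} .$$
The function $N-1$ and its first two derivatives in $\theta$ are $O(\delta)$. Together with \eqref{FT}, this gives
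\begin{equation}\label{My}
M=\gamma\Theta'+\big((1-\Theta)\bar d_1+\Theta\bar d_2\big)\Theta''+\beta(T)h(\Theta)+O(\sqrt\delta).
\end{equation}
By \eqref{scalar} and $h(\Theta)\ge0$, we have $M\ge m_0$ for small $\delta$.

Step 2 provides a $T$-periodic $V(y,t)$ with $\partial_tV-A(\Theta,t)V=J-M\jj$. The functions $V,\partial_yV,\partial_{yy}V$ are bounded uniformly in $T\in\mathcal K$, and they do not depend on $\eps$. Set
$$v(t,x)=\hat U(y,t)+\eps V(y,t),\qquad y=\sqrt\eps\,x-\eps\gamma t .$$
With constants now depending on $\delta$,
$$\mathcal R[v]=\eps(\partial_tV-AV-J)+O(\eps^2)=-\eps M\jj+O(\eps^2).$$
So $v$ is a sub-solution for small $\eps$.

For small $\delta$ and $\eps$, $v$ is uniformly close to $(\Theta,1-\Theta)$, and $E_1$ is close to $(1,0)$. We have $\Theta\le\frac3{10}$, $\Theta(0)=\frac1{10}$ and $\Theta(+\infty)=-\frac1{10}$. So Lemma \ref{lem-speed} (i) applies with $x_n=\sqrt\eps\gamma nT$. Any bistable wave therefore has speed $c\ge\sqrt\eps\gamma$.

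\emph{Step 4: a super-solution.} Repeat Step 3 with $\Theta(y)$ and $\gamma$ replaced by $1-\Theta(-y)$ and $-\gamma$. Since $h(1-\theta)=-h(\theta)$, formula \eqref{My} and inequality \eqref{scalar} with $(i,j)=(2,1)$ give $M\le-m_0$. The resulting function is a super-solution, and Lemma \ref{lem-speed} (ii) gives $c\le-\sqrt\eps\gamma$. This contradicts Step 3.
\end{proof}

The last three lemmas prove Theorem \ref{th-non}. The coefficients \eqref{coeff} are as close to $1$ as we wish if $\delta$ and then $\eps$ are small.

\subsection{Proof of Proposition \ref{prop-large}}
Choose a smooth $1$-periodic function $k\ge\frac12$ with $\bar k>1$ such that, on $[0,1]$,
$$k=\tfrac12\ \hbox{ outside }(0.02,0.03)\cup(0.50,0.54),\qquad k\le2\ \hbox{ on }[0.50,0.54],\qquad k=2\ \hbox{ on }[0.51,0.53].$$
Let $r_i=a_i=1$, $k_1=k$ and $k_2=k(\cdot+\frac12)$. Then $p_{i,T}=1$ and $\bar\mu_i=1-\bar k<0$. Let $d_1=d_2=d$ be smooth, positive and periodic, with $d=1$ on $[0.8,0.9]$ and $\int_{-0.1}^{0.8}d\le\eps$. The number $\eps$ is fixed below.

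Let $T$ be large, and let $U$ be a kinetic solution in $[0,1]^2$. We claim that, for $i=1,2$,
\begin{equation}\label{ode-claim}
U_i(-0.1T)\ge\tfrac14\quad\Longrightarrow\quad U_i(0.8T)\ge\tfrac13 .
\end{equation}
Take $i=1$. While $k_1=\frac12$, we have $\dot U_1\ge U_1(\frac12-U_1)$, so any lower bound not exceeding $\frac12$ is preserved. There are two exceptional episodes.
\begin{itemize}
\item For $s\in[0.01,0.02]$ we have $(k_1,k_2)=(\frac12,2)$, and $(1,0)$ attracts the point $(\frac14,1)$. Hence $U\succeq(\frac34,\frac1{4\max k})$ at $s=0.02$. This constant is a sub-solution for $s\in[0.02,0.03]$, where $k_2=2$. So $U_1\ge\frac34$ at $s=0.03$.
\item For $s\in[0.50,0.54]$ we have $\dot U_1\ge-2U_1$, so $U_1\ge\frac14\me^{-0.08T}$ at $s=0.54$. Logistic growth at rate $\frac12$ over a time $0.26T$ then restores $U_1\ge\frac13$ at $s=0.8$.
\end{itemize}
The second species meets the same two episodes in the opposite order. This proves \eqref{ode-claim}.

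Now let $u$ be a bistable wave, and suppose that $u_1(-0.1T,x)\ge\frac14$ for $x\le x_0$. Let $U$ be the kinetic solution with $U(-0.1T)=(\frac14,1)$. By \eqref{diff-f}, the function $z=(U_1-u_1)^++(u_2-U_2)^+$ is a weak sub-solution of $\partial_tz=d\,\partial_{xx}z+Mz$, where $M$ depends only on $\max k$. Initially $z\le\exp((x-x_0)/\sqrt\eps)$. Hence
$$z(0.8T,x)\le\exp\big((M+1)T+(x-x_0)/\sqrt\eps\big).$$
By \eqref{ode-claim}, $u_1(0.8T,x)\ge\frac14$ for $x\le x_0-(M+2)\sqrt\eps\,T$.

For $0.8T\le t\le0.9T$, $u_1$ is a super-solution of $\partial_tw=\partial_{xx}w+w(\frac12-w)$. This equation has spreading speed $\sqrt2>1$ \cite{AW}. So, for large $T$,
$$u_1(0.9T,x)\ge\tfrac14\quad\hbox{for } x\le x_0+\big(0.1-(M+2)\sqrt\eps\big)T .$$
Fix $\eps$ with $(M+2)\sqrt\eps<0.1$. Iterating over successive periods shows that the speed of $u$ is positive. The same argument for $u_2$ shows that it is negative. Hence no bistable wave exists for large $T$. \qed

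\section{Proof of Theorem \ref{th-exp}}
\subsection{The linearized operator and an error estimate}
Let $X^m$ be the Banach space of $C^m$ functions $\R\to\R^2$ whose derivatives of order at most $m$ have finite limits at $\pm\infty$. Let $(\phi,c)$ and $L$ be as in Section 1.4, so that $\phi\in X^m$ for all $m$. The next lemma is essentially classical (compare \cite{Ka,VVV}); we include a short proof.

\begin{lem}\label{lem-L}
\begin{itemize}
\item[{\rm (i)}] There are a smooth function $Z$, constant near $\pm\infty$, and numbers $z_0,K>0$ such that $Z\succeq z_0\jj$ and $LZ+K\phi'\preceq-\jj$.
\item[{\rm (ii)}] The bounded solutions of $L^*\psi=0$ are the multiples of one exponentially decaying function $\psi$ with $\int\psi\cdot\phi'=1$. Moreover, $\int\psi\cdot G<0$ for every nonzero $G\in X^0$ with $G\succeq0$.
\item[{\rm (iii)}] The map $(V,\gamma)\mapsto(LV+\gamma\phi',V_1(0))$ is an isomorphism from $X^{m+2}\times\R$ onto $X^m\times\R$. If $LV+\gamma\phi'=G$, then $\gamma=\int\psi\cdot G$.
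\end{itemize}
\end{lem}
\begin{proof}
By strong competition, for small $\eps>0$,
$$f_u(\phi(-\infty))(1,-\eps)\prec0,\qquad f_u(\phi(+\infty))(\eps,-1)\prec0 .$$
Let $Z$ be a large multiple of a smooth convex interpolation between $(1,-\eps)$ and $(\eps,-1)$. Then $LZ\preceq-\jj$ outside some interval $[-R,R]$. Since $\phi'\prec0$, part (i) holds for large $K$.

We claim that $V\in X^2$ and $LV\succeq0$ imply $V\in\R\phi'$. Let $b$ be the least real number with $V+b\phi'\preceq0$ on $[-R,R]$. Let $\sigma\ge0$ be the least number with $Y:=\sigma Z-V-b\phi'\succeq0$ on $\R$. If $\sigma>0$, some component $Y_i$ vanishes at a point with $|\xi|>R$ or at infinity. There $\jj_i(LY)_i\ge0$, whereas $LY\preceq-\sigma\jj$. So $\sigma=0$. A component of $Y$ then vanishes somewhere in $[-R,R]$. The strong maximum principle and the strict coupling give $Y\equiv0$, which proves the claim.

The limits of $L$ at $\pm\infty$ are triangular with negative zero-order diagonal entries. So each of the limiting first-order systems has two stable and two unstable directions. By Palmer's lemma \cite{Pa}, $L:C_b^2\to C_b^0$ is Fredholm of index zero, and its range is the annihilator of the bounded solutions of $L^*\psi=0$, which decay exponentially. Moreover, a bounded solution of $LV=G\in X^m$ belongs to $X^{m+2}$. Indeed, its translates converge to the unique bounded solutions of the limiting equations.

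By the claim, the kernel of $L$ is $\R\phi'$, and the range contains no nonzero $G\in X^0$ with $G\succeq0$. Hence $\int\psi\cdot G$ has a constant sign on the convex set of such $G$. The choice $G=-\phi'$ gives the normalization and the sign. This proves (ii), and (iii) follows because $\phi_1'(0)\neq0$.
\end{proof}

\begin{lem}\label{lem-err}
Let $T\to0^+$ or $T\to+\infty$, and suppose that bistable waves exist. Let $\phi$ be a fixed monotone profile with positive components such that $E_1(0)\to\phi(-\infty)$ and $E_2(0)\to\phi(+\infty)$. Let $W(\xi,t)$, $Z_T(\xi,t)$ and $\gamma(t)$ be $T$-periodic in $t$, with $W(\cdot,0)\to\phi$ uniformly. Assume that $W$, $Z_T$ and $\partial_\xi Z_T$ are bounded uniformly in $T$, and that $Z_T\succeq z_0\jj$ for a fixed $z_0>0$. Assume finally that, for a fixed $K>0$,
\begin{gather}
\big|\partial_tW-D\partial_{\xi\xi}W-\gamma\partial_\xi W-f(W)\big|\le\eta_T\to0,\label{res}\\
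\partial_tZ_T-D\partial_{\xi\xi}Z_T-\gamma\partial_\xi Z_T-f_u(W)Z_T-K\partial_\xi W\succeq\tfrac12\jj .\label{Zineq}
\end{gather}
Then $|c_T-\bar\gamma|\le8K\eta_T$ for $T$ close enough to its limit.
\end{lem}
\begin{proof}
Put $b(t)=8\eta_T+b_0\me^{-\mu t}$ and
$$v^\pm(t,x)=W(\xi,t)\pm b(t)Z_T(\xi,t),\qquad \xi=x-\int_0^t(\gamma\pm Kb).$$
By \eqref{res} and \eqref{Zineq},
$$\pm\mathcal R[v^\pm]\succeq\big(\tfrac12b-\eta_T-C\mu b-Cb^2\big)\jj ,$$
with $C$ independent of $T$. Fix $\mu>0$ and $b_0>0$ small. Since $\eta_T\le b/8$, the right side is $\succeq0$ once $\eta_T$ is small.

For $T$ near its limit, $\pm(v^\pm(0,\cdot)-\phi)\succeq\frac12b_0z_0\jj$. If $b_0$ is small, both components of $v^\pm$ also have a positive lower bound at the points $\xi=0$, $t=nT$. Apply Lemma \ref{lem-speed} with $x_n=\int_0^{nT}(\gamma\pm Kb)$. It gives $\bar\gamma-8K\eta_T\le c_T\le\bar\gamma+8K\eta_T$.
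\end{proof}

In the two applications below, the waves exist by Theorem \ref{th-range}, and $E_i(0)$ converges as required by Lemma \ref{lem-log}. Primes denote derivatives in $\xi$. Recall that $f$ is quadratic in $u$.

\subsection{Expansion as $T\to0^+$}
Let $\phi$, $L$ and $Z$ refer to the averaged system. Put $\mathcal L(s)=D(s)\partial_{\xi\xi}+c_0\partial_\xi+f_u(s,\phi)$, whose mean is $L$. We look for
$$W=\phi+\sum_{k=1}^{n+1}T^kW_k(\xi,t/T),\qquad \gamma=\sum_{k=0}^nc_kT^k .$$
The terms of order $T^0,\dots,T^n$ in \eqref{res} cancel if
\begin{align}
\partial_sW_1&=D(s)\phi''+c_0\phi'+f(s,\phi),\label{small0}\\
\partial_sW_{k+1}&=\mathcal L(s)W_k+c_k\phi'+G_k\qquad(1\le k\le n),\label{smallk}
\end{align}
where $G_k=\sum_{j=1}^{k-1}\big(c_jW_{k-j}'+\frac12f_{uu}[W_j,W_{k-j}]\big)$.

Write $W_k=w_k(\xi,s)+V_k(\xi)$, with $w_k$ of zero mean in $s$. The right side of \eqref{small0} has zero mean, so it determines $w_1=w$. Suppose that $w_k$ and all earlier terms are known. The right side of \eqref{smallk} has zero mean if and only if
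$$LV_k+c_k\phi'=-\av{\mathcal Lw_k+G_k}.$$
Lemma \ref{lem-L} (iii) gives $(V_k,c_k)$, and then \eqref{smallk} gives $w_{k+1}$. For $k=1$ we obtain \eqref{c1}. We stop by taking $V_{n+1}=0$. Each $W_k$ is a periodic $C^1$ function of $s$ with values in every $X^m$. Hence \eqref{res} holds with $\eta_T=O(T^{n+1})$.

Let $Z_T=Z+T\tilde Z(\xi,t/T)$, where $\tilde Z$ is a periodic solution of $\partial_s\tilde Z=(\mathcal L(s)-L)Z$. The left side of \eqref{Zineq} then equals $-LZ-K\phi'+O(T)$. So \eqref{Zineq} holds for small $T$, and $Z_T\succeq\frac12z_0\jj$. Lemma \ref{lem-err} proves Theorem \ref{th-exp} (i).

\subsection{Expansion as $T\to+\infty$}
Let $L_s$ be the linearized operator at $\phi(\cdot;s)$. We first check that $s\mapsto(\phi(\cdot;s),c(s))\in X^2\times\R$ is of class $C^{n+1}$. By Lemma \ref{lem-L} (iii), the implicit function theorem applies near any $s_0$ to
$$D(s)\phi''+c\phi'+f(s,\phi)=0,\qquad \phi_1(0)=p_1(s)/2 .$$
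It gives a local $C^{n+1}$ branch of solutions. Their limits at $\pm\infty$ are zeros of $f(s,\cdot)$ close to the nondegenerate semi-trivial zeros, and so coincide with them.

The first component is positive on a half-line $(-\infty,R]$, by closeness to $\phi(\cdot;s_0)$. For large $R$, it solves on $[R,+\infty)$ a linear equation with negative zero-order coefficient, and it tends to $0$. So it is positive there as well. The second component is treated in the same way. By uniqueness, the branch consists of the normalized frozen waves.

By continuity and periodicity in $s$, the same $Z$, $z_0$ and $K$ serve in Lemma \ref{lem-L} (i) for all $s$. Now take
$$W=\sum_{k=0}^nT^{-k}W_k(\xi;t/T),\qquad \gamma=\sum_{k=0}^nT^{-k}\gamma_k(t/T),\qquad W_0=\phi(\xi;s),\quad\gamma_0=c(s).$$
The terms of order $T^{-k}$ in \eqref{res}, for $1\le k\le n$, cancel if
$$L_sW_k+\gamma_k\phi'=\partial_sW_{k-1}-\sum_{j=1}^{k-1}\big(\gamma_jW_{k-j}'+\tfrac12f_{uu}[W_j,W_{k-j}]\big).$$
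We solve these equations in turn by Lemma \ref{lem-L} (iii), requiring the first component of $W_k$ to vanish at $\xi=0$. The pair $(W_k,\gamma_k)$ is then periodic and of class $C^{n+1-k}$ in $s$, with values in $X^2\times\R$. Also $\gamma_1=\int\psi\cdot\partial_s\phi\,d\xi$.

Thus \eqref{res} holds with $\eta_T=O(T^{-n-1})$. With $Z_T=Z$, the left side of \eqref{Zineq} equals $-L_sZ-K\phi'+O(1/T)$. Lemma \ref{lem-err} proves Theorem \ref{th-exp} (ii), with $c_k^*=\bar\gamma_k$.

\subsection{Optimality of the rates}
Let $\varphi$ be the wave for $d_i=r_i=a_i=1$, $k_i=2$, normalized by $\varphi_1(0)=\frac12$. Let $\chi$ be its normalized adjoint solution. By Lemma \ref{lem-L} (ii),
$$\int_\R\chi_1\varphi_1<0<\int_\R\chi_2\varphi_1\varphi_2 .$$

For small periods, change only $r_1$ and $k_2$, to $r_1=1+\eps\cos2\pi s$ and $k_2=2+\eps\sin2\pi s$ with $\eps=\frac1{10}$. Then (A1) and (A2) hold, the averaged wave is $\varphi$, and
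$$w=\frac\eps{2\pi}\big(\varphi_1\sin2\pi s,\ \varphi_1\varphi_2\cos2\pi s\big).$$
The mean of $D\partial_{\xi\xi}w+f_u(s,\varphi)w$ equals
$$\av{\big(\eps w_1\cos2\pi s,\ -\eps(\varphi_2w_1+\varphi_1w_2)\sin2\pi s\big)}=\Big(0,-\frac{\eps^2}{4\pi}\varphi_1\varphi_2\Big),$$
where $w_1,w_2$ here denote the components of $w$. So \eqref{c1} gives
$$c_1=\frac{\eps^2}{4\pi}\int_\R\chi_2\varphi_1\varphi_2>0 .$$

For large periods, put $\ell(s)=2+\cos2\pi s$ and $m(s)=\me^{\sin2\pi s}$, and take
$$d_1=d_2=\ell^2,\qquad r_1=r_2=a_2=1,\qquad k_1=2,\qquad a_1=1/m,\qquad k_2=2/m .$$
Again (A1) and (A2) hold. With $y=\xi/\ell(s)$, we have $\phi(\xi;s)=(m\varphi_1,\varphi_2)(y)$ and $\psi(\xi;s)=(\chi_1/m,\chi_2)(y)$. Therefore
$$\int_\R\psi\cdot\partial_s\phi\,d\xi=\frac{\ell}{m}\frac{dm}{ds}\int_\R\chi_1\varphi_1\,dy-\frac{d\ell}{ds}\int_\R y\,\chi\cdot\varphi'\,dy .$$
Integrating over $s\in[0,1]$ gives $c_1^*=\pi\int_\R\chi_1\varphi_1<0$. This completes the proof of Theorem \ref{th-exp}. \qed

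\end{document}
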